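\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Almost intersecting families with many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n>2k$ and $s\ge1$ be integers. A family of $k$-subsets of $[n]$ is
\emph{$s$-almost intersecting} if it contains two disjoint sets, but none of
its members is disjoint from more than $s$ others. Frankl and Kupavskii found
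the largest such family for $s=1$ and $n>(2+o(1))k$. We treat arbitrary $s$.
For large $k$ and $2k+2\le n\le64k^2$ we determine the maximum exactly, apart
from a thin set of values of $s$, up to a constant multiple of the point where
families larger than a star appear (Theorem \ref{th:main}). The constant is best
possible both for $n=(2+o(1))k$ and for $k\ll n\ll k^2$. Beyond this transition
we determine the excess over the Erd\H os--Ko--Rado bound up to an absolute
factor, for all $n>2k$. We also prove that in the non-uniform problem every
Hamming ball of at least half the size of the cube is extremal.
\end{abstract}

\section{Introduction}

Put $[n]=\{1,\dots,n\}$ and $[u,v]=\{u,\dots,v\}$. We write $2^{[n]}$ for the
collection of all subsets of $[n]$ and $\binom{[n]}k$ for that of the
$k$-subsets. A family is \emph{intersecting} if no two of its members are
disjoint. The $k$-sets through a fixed element form a \emph{full star}. For
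$n>2k\ge4$ set
\[
S=\binom{n-1}{k-1},\qquad a=\binom{n-k-1}{k-1},\qquad b=\binom{n-k-1}{k}.
\]
A full star has $S$ members. A $k$-set outside it is disjoint from $a$ sets in
the star and from $b$ sets outside the star.

\begin{theorem}[\cite{EKR}, \cite{HM}]
An intersecting family $\F\subset\binom{[n]}k$ satisfies $|\F|\le S$. If it is
not contained in a full star, then $|\F|\le S-a+1$.
\end{theorem}

Gerbner et al.\ \cite{GLPPS} asked what happens when each set is allowed a
bounded number of exceptions.

\begin{definition}
A family is \emph{$s$-almost intersecting} if it is not intersecting and each
member is disjoint from at most $s$ other members. The maximum size of such a
family in $\binom{[n]}k$ is denoted by $m(n,k,s)$.
\end{definition}

It is shown in \cite{GLPPS} that $m(2k+1,k,1)=\binom{2k}k$ and that
$m(n,k,1)\le S$ for $n\ge2k+2$. Frankl and Kupavskii obtained the exact value
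in a wide range.

\begin{theorem}[\cite{FK1}]
If $k\ge10$ and $n>2k+2\sqrt k+4$, then $m(n,k,1)=S-a+2$.
\end{theorem}

In \cite{FK2} they posed the problem for all $s$, in the equivalent form of
minimising the maximum degree of a non-empty induced subgraph of the Kneser
graph on a given number of vertices. Their exact results require $n\ge64k^2$.
Chau, Ellis, Friedgut and Lifshitz \cite{CEFL} proved that for large $n/k$ the
inequality $m(n,k,s)>S$ first occurs at $s=(\frac12+o(1))a$.

To state our results we need some more notation. Define
\[
s_j=a-\binom{n-k-1-j}{k-1},\qquad\text{so that}\quad s_0=0,\quad
s_1=\binom{n-k-2}{k-2}.
\]
For $1\le s<a$ let $i=i(s)$ be the largest integer with $s_i\le s$.

\begin{example}\label{ex}
Let $Y=[2,k+i+1]$. From the full star with centre $1$ delete $a-s$ members
disjoint from $Y$, and add all $k$-subsets of $Y$. The resulting family has
$S-a+s+\binom{k+i}k$ members. It is $s$-almost intersecting provided that $i<k$
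and $\binom{k+i}k\le s$.
\end{example}

For $s=1$ this is the extremal family of \cite{FK1}. For $s=s_i$,
$1\le i\le k/2$, it was shown to be extremal in \cite{FK2} when $k$ is large and
$n\ge64k^2$. Our main theorem covers the values of $n$ below that range.

\begin{theorem}\label{th:main}
For every $\eps>0$ there are $c>0$ and $k_0$ such that for $k\ge k_0$ and
$s\ge1$,
\begin{equation}\label{eq:main}
\binom{k+i}k\le m(n,k,s)-(S-a+s)\le\binom{k+i+1}k
\end{equation}
in each of the following cases:
\begin{itemize}
\item[\rm(i)] $2k+2\le n\le(2+c)k$, \ $s\le(1-\eps)b$;
\item[\rm(ii)] $k/c\le n\le ck^2$, \ $s\le(\frac12-\eps)a$;
\item[\rm(iii)] $2k+2\le n\le64k^2$, \ $s\le c\min\{a,b\}$.
\end{itemize}
The lower bound is the exact value if $s<s_1$, and also if
\begin{equation}\label{eq:window}
s\le s_{i+1}-n\binom{k+i+1}k .
\end{equation}
If $s\le s_1-2$ or \eqref{eq:window} holds, then every extremal family is
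isomorphic to one from Example \ref{ex}.
\end{theorem}

In case (i) we have $s<s_1$, so the answer is simply $S-a+s+1$. When $i\ge1$,
condition \eqref{eq:window} excludes only an exponentially small proportion of
the interval $[s_i,s_{i+1}]$. Some such condition is necessary. Indeed, for
$s=s_{i+1}-1$ take $|Y|=k+i+1$, delete from the star all sets disjoint from $Y$
and, for each $y\in Y$, one set meeting $Y$ in $\{y\}$, and add $\binom Yk$.
This beats Example \ref{ex} by $\binom{k+i}{i+1}-(k+i)$.

The constant $1$ in (i) is best possible because of the family
$\binom{[2,n]}k$, and the constant $\frac12$ in (ii) because of the
constructions in \cite{CEFL}. For $n$ close to $2k$ the next phase can be
described exactly as well.

\begin{theorem}\label{th:second}
For every $\eps>0$ there are $c>0$ and $k_0$ with the following property. If
$k\ge k_0$, $2k<n\le(2+c)k$ and $b\le s\le(2-\eps)b$, then
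$m(n,k,s)=\binom{n-1}k$, and only the complements of full stars are extremal.
\end{theorem}

Here $2$ is best possible: the $k$-sets having at most one element in $[3]$ form
a $2b$-almost intersecting family with more than $\binom{n-1}k$ members. For all
larger $s$ we find the order of the excess over $S$.

\begin{theorem}\label{th:order}
If $n>2k\ge4$ and $\min\{a,b\}\le s\le a+b$, then
\[
\frac1{20000}\cdot\frac sa\,S\le m(n,k,s)-S\le\frac sa\,S .
\]
\end{theorem}

The upper bound is Hoffman's; the point is the construction. For $n=2k+1$ one
has $b=1$, so Theorem \ref{th:order} applies to every $s\le k+1$ and gives
$m(2k+1,k,s)=(1+\Theta(s/k))\binom{2k}{k-1}$.

We do not determine the constant at the transition when $n/k$ tends to a finite
limit greater than $2$, nor the exact value when $i\ge1$ and \eqref{eq:window}
fails. The proofs give no explicit $k_0$.

Our last result concerns the non-uniform problem, which was also raised in
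\cite{GLPPS}. The case $n=2k$ is proved there. The analogous statement for the
total number of disjoint pairs is due to Frankl \cite{F} and Ahlswede \cite{A}.

\begin{theorem}\label{th:ball}
Let $1\le k\le n/2$ and $s=\sum_{j=0}^{n-2k}\binom{n-k}j$. If each member of
$\F\subset2^{[n]}$ is disjoint from at most $s$ others, then
$|\F|\le\sum_{j\ge k}\binom nj$. Equality holds only for the family of all sets
of size at least $k$.
\end{theorem}

Its proof is short and independent of the rest, so we give it at once.
Replacing a member $F$ by a set $F\cup\{x\}\notin\F$ preserves the hypothesis.
Thus we may assume that $\F$ is non-empty and closed upwards, and then
$\emptyset\notin\F$. Order $[n]$ uniformly at random. Let $P$ and $Q$ be the
lengths of the shortest initial and the shortest final segment belonging to
$\F$. Then
\begin{equation}\label{eq:chain}
|\F|-\sum_{j\ge k}\binom nj
=\sum_{j<k}\binom nj\Pr(P\le j)-\sum_{j\ge k}\binom nj\Pr(Q>j).
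\end{equation}
Fix $p<k$ with $\Pr(P=p)>0$ and put $x_j=\Pr(Q\le j\mid P=p)$. Given the first
$p$ elements, the last $j\le n-p$ elements form a uniform $j$-subset of the
others. Hence
\[
\sum_{j=k}^{n-p}\binom{n-p}jx_j\le s\le\sum_{j=2k-p}^{n-p}\binom{n-p}j,
\]
which implies
\[
\sum_{j=k}^{2k-p-1}\binom{n-p}jx_j\le\sum_{j=2k-p}^{n-p}\binom{n-p}j(1-x_j).
\]
As $\binom nj/\binom{n-p}j$ increases with $j$, the last inequality remains true
with $\binom nj$ in place of $\binom{n-p}j$. Using $2k\le n$ we get
\[
\sum_{j\ge k}\binom nj(1-x_j)\ge\sum_{j=k}^{2k-p-1}\binom nj
>\sum_{j=p}^{k-1}\binom nj .
\]
Multiply by $\Pr(P=p)$ and sum over $p<k$. It follows that \eqref{eq:chain} is
negative unless all members have size at least $k$. Finally, the extremal family
cannot result from a replacement, since the replaced $(k-1)$-set would have been
disjoint from at least $\sum_{j=0}^{n-2k+1}\binom{n-k+1}j-1>s$ members.
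\hfill$\square$

\section{Preliminaries}

Two disjoint sets are called \emph{partners}. As usual,
$\F(x)=\{F\setminus\{x\}:x\in F\in\F\}$ and $\F(\bar x)=\{F\in\F:x\notin F\}$.
Put
\[
t=n-2k,\quad\theta=\frac tk,\quad D=a+b=\binom{n-k}k,\quad
q=\frac aD=\frac k{n-k},\quad\sigma=\frac{k-1}{n-k-1},
\]
and $a_j=a-s_j$. One checks directly that
\begin{equation}\label{eq:basic}
b=\theta a,\quad s_1=\sigma a,\quad a_j\le(1-\sigma)^ja\le\theta^ja,\quad
a\le e^{-k(k-1)/n}S .
\end{equation}

A function $f$ on $\binom Vk$, $|V|\ge2k$, decomposes as $f_0+\dots+f_k$ over
the eigenspaces of the Johnson scheme (cf.\ \cite{GM}). Write $W_j=\E f_j^2$.
For the indicator of a family of density $\alpha$ we have $W_0=\alpha^2$ and
$\sum_jW_j=\alpha$. Averaging over partners in $\binom{[n]}k$ multiplies $f_j$
by $\lambda_j=(-1)^j\binom{n-k-j}{k-j}/D$. Here $\lambda_1=-q$ and
$|\lambda_j|\le q^j$. Suppose that $\F$ has density $\alpha$ and that its members
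have on average $\bar d$ partners in $\F$. Then
$\sum_j\lambda_jW_j=\alpha\bar d/D$, or equivalently
\begin{equation}\label{eq:hoffman}
\sum_{j\ge2}(q+\lambda_j)W_j=q\alpha\Big(1+\frac{\bar d}a-\frac{|\F|}S\Big).
\end{equation}
The left hand side is non-negative, whence
\begin{equation}\label{eq:upper}
|\F|\le(1+\bar d/a)S .
\end{equation}

Let $X=[2,n]$. A set in $\binom Xk$ has $a$ partners in $\binom X{k-1}$, and a
set in $\binom X{k-1}$ has $D$ partners in $\binom Xk$. Let $T$ be the operator
of averaging over partners, from either of these layers to the other. It
respects the decompositions, and its squared singular value on level $j$ is
$\prod_{h<j}\frac{(k-h)(k-1-h)}{(n-k-h)(n-k-1-h)}$ (cf.\ \cite{GM},
\cite{CEFL}). Thus
\begin{equation}\label{eq:sing}
\E(Tf)^2\le\sum_j\rho^{2j}W_j,\qquad\text{where }\rho^2=q\sigma .
\end{equation}

We use three known results on Boolean functions.

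\begin{theorem}[Filmus \cite{Fi}]\label{th:fkn}
Let $n\ge2k$, $k\to\infty$, $n=O(k)$. If the indicator of
$\F\subset\binom{[n]}k$ satisfies $\sum_{j\ge2}W_j=o(1)$, then $\F$ or its
complement differs in $o\big(\binom nk\big)$ sets from the empty family or from
a full star.
\end{theorem}

\begin{theorem}[hypercontractivity, \cite{LY}]\label{th:hyp}
For every $d$ there is $C$ such that $\|g\|_4\le C\|g\|_2$ whenever
$|V|/3\le k\le|V|/2$ and $g=g_0+\dots+g_d$ is a function on $\binom Vk$.
\end{theorem}

By H\"older's inequality, a family of density $\beta$ in such a layer has
$\sum_{j\le d}W_j\le C^2\beta^{3/2}$.

\begin{theorem}[Bourgain \cite{Bo}, cf.\ \cite{KN}]\label{th:bourgain}
For every $\eta>0$ and every sufficiently small $\delta>0$ there is $M$ with the
following property. Suppose that $G:2^{[n]}\to\{0,1\}$ changes its value with
probability at most $\delta^{2/3}$ when, in a uniform random set, the status of
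each element is flipped independently with probability $\delta$. Then $G$ agrees
with a function of at most $M$ elements on all but an $\eta$-fraction of the
sets.
\end{theorem}

\section{Some inequalities concerning small families}

\begin{lemma}\label{lem:level}
Let $\F\subset\binom{[n]}k$ have density $\alpha>0$, and put
$\mu=\max_x|\F(x)|/S$. Then $W_1\le3\mu^{1/3}\alpha$.
\end{lemma}

\begin{proof}
We have $f_1(A)=\sum_{x\in A}u_x$, where
$u_x=\frac{n-1}{n-k}(|\F(x)|/S-\alpha)$. Since $\alpha\le\mu$, all
$|u_x|\le2\mu$. Let $Z=u_x$ for a uniform $x$. Then $\E Z=0$ and
$k\E Z^2=\frac{n-1}{n-k}W_1\le2W_1$. By Hoeffding's comparison with sampling with
replacement \cite{Ho},
\[
\E f_1^4\le3(k\E Z^2)^2+k\E Z^4\le12W_1^2+8\mu^2W_1\le20\mu W_1 .
\]
Now use $W_1^4=(\E ff_1)^4\le\alpha^3\E f_1^4$.
\end{proof}

Let $\mathcal P$ and $\mathcal Q$ lie in the two layers $\binom X{k-1}$ and
$\binom Xk$, in either order, with densities $\beta$ and $\gamma$. Suppose that
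for every member of $\mathcal P$ at least a $(1-\delta)$-fraction of its partners
in the other layer belong to $\mathcal Q$. Then
$\E[1_{\mathcal Q}T1_{\mathcal P}]\ge(1-\delta)\beta$. By Cauchy--Schwarz and
\eqref{eq:sing},
\begin{equation}\label{eq:cs}
(1-\delta)^2\beta^2\le\gamma\sum_j\rho^{2j}W_j(1_{\mathcal P}).
\end{equation}

\begin{lemma}\label{lem:local}
Suppose that $s\le a$ and that every member of $\B\subset\binom Xk$ has at least
$a-s$ partners in $\R\subset\binom X{k-1}$. Then
\begin{equation}\label{eq:exp}
(1-s/a)^2|\B|\le(\sigma+|\B|/S)|\R| .
\end{equation}
If $\B$ contains $L$ sets with $|B\setminus B'|\ge j$ for any two of them, then
\begin{equation}\label{eq:bon}
|\R|\ge L(a-s)-\binom L2a_j .
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:cs} we have $\beta=q|\B|/S$ and $\gamma=|\R|/S$, and the sum is at
most $\beta^2+q\sigma\beta$. This gives \eqref{eq:exp}. Two sets with
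$|B\setminus B'|\ge j$ have at most $a_j$ common partners in $\binom X{k-1}$, so
\eqref{eq:bon} follows by inclusion--exclusion.
\end{proof}

\begin{lemma}\label{lem:near}
Let $k\to\infty$ and $n/k\to2$. Suppose that $\mathcal P$ has density $o(1)$ and
that each of its members has at most $2b$ partners in the other layer outside
$\mathcal Q$. Then $|\mathcal Q|\ge(1+\theta)|\mathcal P|$ for large $k$.
\end{lemma}

\begin{proof}
We may take $\delta=2\theta$. Note that $\rho^2=1-2\theta+o(\theta)$, and that
$\sum_{j\le4}W_j=o(\beta)$ by Theorem \ref{th:hyp}. So the sum in \eqref{eq:cs}
is at most
\[
\rho^{10}\beta+(1-\rho^{10})\sum_{j\le4}W_j=(1-10\theta+o(\theta))\beta .
\]
Hence $\gamma\ge(1+6\theta-o(\theta))\beta$. The sizes of the two layers differ
by a factor of $1+\theta$.
\end{proof}

\section{The case $n=(2+o(1))k$}

In this section $k\to\infty$ and $\theta\to0$. Passing from a small maximum
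degree to a much smaller average degree is the main step. We do it by
approximating the family by one that depends on a bounded number of elements, in
the spirit of Dinur and Friedgut \cite{DF}.

\begin{lemma}\label{lem:junta}
Suppose that $f:\binom{[n]}k\to\{0,1\}$ satisfies $\sum_j\min\{j,d\}W_j\le C$
for every fixed $d$ and all large $k$. Then for every $\eta>0$ and all large $k$
there is a set $J$ of size at most $M(C,\eta)$ such that $f(A)$ agrees with a
function of $A\cap J$ on all but an $\eta$-fraction of the sets.
\end{lemma}

\begin{proof}
Let $\pi_j(h)$ be the eigenvalue on level $j$ of averaging over the sets $A'$
with $|A\setminus A'|=h$. Evaluating on $\prod_{l\le j}(x_{2l-1}-x_{2l})$ gives,
for fixed $j$ and uniformly in $h$,
\[
\pi_j(h)=(1-4h/n)^j+o(1)\ge1-4jh/n-o(1).
\]
Therefore $2\sum_j(1-\pi_j(h))W_j\le8Ch/n+4C/d+o(1)$ for every fixed $d$. It
follows that every random pair $(A,A')$ with a permutation-invariant law
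satisfies
\begin{equation}\label{eq:noise}
\Pr(f(A)\ne f(A'))\le8C\,\E|A\setminus A'|/n+o(1).
\end{equation}

Let $U$ be a uniform subset of $[n]$. Obtain a $k$-set $A(U)$ from it by adding
or removing $\big||U|-k\big|$ random elements, so that
$\E|U\triangle A(U)|=o(n)$. Let $G(U)$ be a most likely value of $f(A(U))$ given
$U$. Applying \eqref{eq:noise} to two conditionally independent versions of
$A(U)$ shows that $G(U)=f(A(U))$ with probability $1-o(1)$. Now let $U'$ be
obtained from $U$ by flipping each element with probability $\delta$. By
\eqref{eq:noise} again,
\[
\Pr(G(U)\ne G(U'))\le4C\delta+o(1)\le\delta^{2/3}
\]
for small fixed $\delta$. Theorem \ref{th:bourgain}, with $\eta/2$, provides $J$.
It remains to note that $U\cap J=A(U)\cap J$ with probability $1-o(1)$.
\end{proof}

\begin{proposition}\label{pr:avg}
Fix $r\in\{0,1\}$ and $0<\eps<1$. Let $\F$ be $s$-almost intersecting with
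$s\le(r+1-\eps)b$ and $|\F|\ge(1+r\theta-o(\theta))S$. Then
$\bar d\le(r+o(1))b$, and $\F$ differs in $o(S)$ sets from a full star or from
the complement of one.
\end{proposition}

\begin{proof}
The right hand side of \eqref{eq:hoffman} is at most $3\theta$. For $j\ge2$,
fixed $d\ge2$ and large $k$ we have
$q+\lambda_j\ge q(1-q^{j-1})\ge\min\{j,d\}\theta/4$. So Lemma \ref{lem:junta}
applies with $C=13$. Fix $\eta>0$ and take the corresponding $J$.

The \emph{cell} of $x\subset J$ consists of the $k$-sets $A$ with $A\cap J=x$.
Call it \emph{full} if at least a $(1-\eps/6)$-fraction of it lies in $\F$. At
most $(6\eta/\eps)\binom nk$ members of $\F$ lie in cells that are not full.

For disjoint $x,y\subset J$, disjointness defines a biregular graph between the
two cells. A partner of $A$ is obtained by deleting $t$ elements from the
complement of $A$, and $b\sim\theta D$. Hence the degrees in this graph are
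\[
(1-o(1))D,\qquad(1+o(1))b,\qquad o(b)
\]
according as $|J\setminus(x\cup y)|$ is $0$, $1$, or at least $2$. If both cells
are full, then at least a $(1-\eps/3)$-fraction of the edges have both ends in
$\F$. Since $s=o(D)$, the first type cannot occur between full cells. A full cell
is joined by the second type to at most $r$ full cells, for otherwise some member
of $\F$ would have at least $(r+1)(1-\eps/3-o(1))b>s$ partners in $\F$.

Thus a member in a full cell has at most $(r+o(1))b$ partners in full cells. The
other disjoint pairs number at most $(6\eta/\eps)s\binom nk$. As $\eta$ was
arbitrary, $\bar d\le(r+o(1))b$.

Now the right hand side of \eqref{eq:hoffman} is $o(\theta)$, so
$\sum_{j\ge2}W_j=o(1)$. By \eqref{eq:upper} the density of $\F$ tends to
$\frac12$, and Theorem \ref{th:fkn} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}]
It suffices to consider a sequence of parameters with $k\to\infty$ and
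$\theta\to0$. The family $\binom Xk$ is $b$-almost intersecting, so an extremal
$\F$ has at least $\binom{n-1}k=(1+\theta)S$ members. Apply Proposition
\ref{pr:avg} with $r=1$, and let $1$ be the centre of the star it provides. If
$\F$ is close to the star, then Lemma \ref{lem:near} with
$\mathcal P=\F(\bar1)$, $\mathcal Q=\binom X{k-1}\setminus\F(1)$ gives
$|\F|\le S$, a contradiction. Otherwise apply the lemma to $\mathcal P=\F(1)$ and
$\mathcal Q=\binom Xk\setminus\F$. It yields
$|\F|\le\binom{n-1}k-\theta|\F(1)|$, and so $\F=\binom Xk$.
\end{proof}

\section{The proof of Theorem \ref{th:main}}

If the theorem fails for some $\eps<\frac12$, then it fails along a sequence of
parameters with $k\to\infty$ and $c\to0$. After passing to a subsequence we are
in one of three cases.
\begin{itemize}
\item[(a)] $n/k\to2$, $t\ge2$ and $s\le(1-\eps)b$.
\item[(b)] $n/k$ tends to a limit in $(2,\infty)$, and $s=o(a)$.
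\item[(c)] $n/k\to\infty$, and either $n=o(k^2)$, $s\le(\frac12-\eps)a$, or
$n\le64k^2$, $s=o(a)$.
\end{itemize}
We show that the conclusions hold for all large $k$ in the sequence. Let $\F$ be
extremal. The construction of Example \ref{ex} with $|Y|=k$ is always admissible,
so
\begin{equation}\label{eq:large}
|\F|\ge S-a+s+1 .
\end{equation}

\begin{claim}\label{cl:centre}
For some element, say $1$, we have $|\F(\bar1)|=o(S)$.
\end{claim}

\begin{proof}
(a) By \eqref{eq:basic}, $a=o(\theta S)$. So Proposition \ref{pr:avg} applies
with $r=0$ and gives $\bar d=o(b)$. The complement of a full star induces a
$b$-regular graph, and therefore $\F$ cannot be close to it.

(b) Here $a=o(S)$ and $|\F|\sim S$. The right hand side of \eqref{eq:hoffman} is
$o(1)$, while $q+\lambda_j\ge q(1-q)$ is bounded away from $0$. Among the
possibilities in Theorem \ref{th:fkn}, only a full star has the right size.

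(c) We follow the strategy of \cite{CEFL}. Put $\gamma=|\F|/S$; by
\eqref{eq:upper}, $\gamma\le\frac32$. From \eqref{eq:basic} and \eqref{eq:large}
we get $\gamma\ge1-o(1)$ if $n=o(k^2)$, and $\gamma\ge\frac1{66}$ in general. In
both subcases $\gamma/2-s/a$ is bounded below by a positive constant. Since
\[
\alpha s/D\ge\sum_j\lambda_jW_j\ge\alpha^2-qW_1-q^3\alpha
\]
and $q\to0$, we obtain $W_1/\alpha\ge\gamma-s/a-o(1)$. By Lemma \ref{lem:level}
we may assume that $\mu=|\F(1)|/S$ is bounded away from $0$.

The density of $\F(\bar1)$ in $\binom Xk$ is $\beta=q(\gamma-\mu)$. Suppose that
$\gamma-\mu$ is bounded away from $0$ along a subsequence. By \eqref{eq:sing}, a
random disjoint pair from $\binom X{k-1}\times\binom Xk$ lies in
$\F(1)\times\F(\bar1)$ with probability at least
$\mu\beta-q\sqrt{\mu\beta}=(1-o(1))\mu\beta$. So some member of $\F(\bar1)$ has
at least $(1-o(1))\mu a$ partners in $\F$, and some member containing $1$ has at
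least $(1-o(1))\beta D$. As $\mu a+\beta D=\gamma a$, one of these numbers
exceeds $s$, a contradiction.
\end{proof}

Put $\B=\F(\bar1)$ and $\R=\binom X{k-1}\setminus\F(1)$, so that
$|\F|=S-|\R|+|\B|$. Since $\F$ is not intersecting, $\B\ne\emptyset$. Every
member of $\B$ has at least $a-s$ partners in $\R$. Together with
\eqref{eq:large} this gives
\begin{equation}\label{eq:R}
a-s\le|\R|\le a-s+|\B|-1 .
\end{equation}

In case (c) we repeatedly use the following consequence of
$a_j\le e^{-\sigma j}a$:
\begin{equation}\label{eq:small}
a_j\ge a-s-o(a)\quad\text{implies}\quad j=o(k).
\end{equation}
Indeed, if $n=o(k^2)$ then $j\le1/\sigma=o(k)$. In the other subcase
$\sigma j=o(1)$ and $\sigma\ge1/(65k)$.

\begin{claim}\label{cl:tiny}
$n|\B|=o(s_1)$.
\end{claim}

\begin{proof}
(a) Lemma \ref{lem:near} and \eqref{eq:R} give $|\B|\le a/\theta$ and
$|\R|\le2a/\theta$. Let $L=\lceil3/\theta\rceil$ and suppose that $|\B|\ge nL$.
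Then $L$ members of $\B$ have the same sum of elements modulo $n$, and any two of
them satisfy $|B\setminus B'|\ge2$ (cf.\ \cite{GS}). By \eqref{eq:bon} and
\eqref{eq:basic}, $|\R|\ge(3/\theta-O(1))a$, a contradiction. Hence
$|\B|<nL=O(k^2)$. As $t\ge2$, we have $a\ge\binom{k+1}2$. Thus $|\R|\le Ka$ for a
fixed integer $K$. Now \eqref{eq:bon} with $j=1$ and $L=K+2$ shows that
$|\B|\le K+1$, whereas $s_1\ge\binom k2$.

(b) By \eqref{eq:exp} and \eqref{eq:R}, $|\R|\le Ka$ for a fixed integer $K$. Put
$L=K+2$ and fix $j$ with $\binom L2(1-\sigma)^j<1$. By \eqref{eq:bon}, $\B$ has no
$L$ members with $|B\setminus B'|\ge j$ for any two of them. So
$|\B|\le Ln^{2j}$, whereas $s_1$ is exponential in $k$.

(c) Here $\sigma\to0$, so \eqref{eq:exp} and \eqref{eq:R} give $|\B|=o(a)$. If
$B,B'\in\B$ and $|B\setminus B'|=j$, then
\[
2(a-s)-a_j\le|\R|\le a-s+o(a).
\]
By \eqref{eq:small}, $j\le j_0$ for some $j_0=o(k)$. Consequently
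\[
n|\B|\le n2^k\sum_{j\le j_0}\binom nj=(n/k)^{o(k)},
\]
whereas $s_1\ge(n/2k)^{k-2}=(n/k)^{(1-o(1))k}$.
\end{proof}

Let $Y$ be the union of the members of $\B$. If $y\in B\in\B$, then no member of
$\R$ containing $y$ is a partner of $B$. By \eqref{eq:R}, fewer than $|\B|$
members of $\R$ contain $y$. If $|Y|\ge k+j$, we count $\R$ according to whether
its members meet a fixed $(k+j)$-subset of $Y$, and get $a-s\le|\R|<a_j+n|\B|$.
That is,
\begin{equation}\label{eq:Y}
|Y|\ge k+j\quad\text{implies}\quad s_j-s<n|\B| .
\end{equation}

In cases (a) and (b) we have $s=o(s_1)$. By Claim \ref{cl:tiny} and
\eqref{eq:Y}, $|Y|=k$. So $|\B|=1$ and $|\R|=a-s$, and $\F$ is as in Example
\ref{ex}.

Now consider case (c). By \eqref{eq:small}, $i=o(k)$. If $i\ge1$, then
$\binom{k+i}k\le4^k\le s_1\le s$. Thus Example \ref{ex} is admissible and gives
the lower bound in \eqref{eq:main}. Moreover $a_{i+1}\sim a_i\ge a/2$, whence
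\[
s_{i+2}-s>a_{i+1}-a_{i+2}\ge\sigma a_{i+1}\ge s_1/3 .
\]
By Claim \ref{cl:tiny} and \eqref{eq:Y}, $|Y|\le k+i+1$. Since
$|\F|\le S-a+s+|\B|$, the upper bound in \eqref{eq:main} follows.

If \eqref{eq:window} holds, then \eqref{eq:Y} gives $|Y|\le k+i$, so the lower
bound is exact. Equality forces $|Y|=k+i$, $\B=\binom Yk$ and $|\R|=a-s$. Then
every member of $\R$ is a partner of every member of $\B$, so it is disjoint from
$Y$, as required.

It remains to treat $s<s_1$ and $|Y|=k+1$. The members of $\B$ have $a_1$ common
partners in $\binom X{k-1}$, and each has $s_1$ further partners shared with no
other member. Suppose that $z$ of the common partners lie outside $\R$. Then
\[
|\R|\ge a_1-z+|\B|(s_1-s+z)\ge a_1+|\B|(s_1-s).
\]
Therefore $|\R|-|\B|\ge a_1+|\B|(s_1-s-1)\ge a-s-1$. As $|\B|\ge2$, the last
inequality is strict unless $s=s_1-1$. This finishes the proof.
\hfill$\square$

\section{The case $s\ge\min\{a,b\}$}

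We prove Theorem \ref{th:order}. The upper bound is \eqref{eq:upper}. The
families below have more than $S$ members, so they are not intersecting.

\medskip\noindent(a) $s\ge a$. Put $j=\lfloor s/a\rfloor\le n/k$ and take all
$k$-sets meeting $[j+1]$. Each has at most $ja\le s$ partners in the family. The
excess over $S$ is
\[
\sum_{h=1}^j\binom{n-1-h}{k-1}\ge j(1-k/n)^jS\ge\frac{jS}4\ge\frac{sS}{8a}.
\]

\medskip\noindent(b) $b\le s<640b$. Take $\binom Xk$, whose excess is $bS/a$.

\medskip\noindent(c) $640b\le s<a$. We use a random family of the type introduced
by Talagrand \cite{T}, truncated at a random level so as to control the maximum
degree. Put $r=\lfloor s/(640b)\rfloor$ and define $\eta$ by
\[
1+\eta=\binom{k-1+t}r\Big/\binom{k-1}r=\prod_{h=1}^r\Big(1+\frac t{k-h}\Big).
\]
Since $r\theta\le1/640$, we have $r\theta\le\eta\le4r\theta$, and so
\begin{equation}\label{eq:eta}
\frac s{1280a}\le\eta\le\frac s{160a}.
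\end{equation}
Choose a multiset of $r$-subsets of $X$, called \emph{terms}, in which the
multiplicities are independent Poisson variables of mean $1/\binom{k-1}r$. Let
$w(j)=\binom{k+t-j}k/D$ for $1\le j\le t$, let $w(j)=0$ for $j>t$, and let
$w(0)=w(1)$. Note that $w(0)\le\theta\le\eta$. For $A\subset X$ define
\[
\phi(A)=\sum_{H\text{ a term}}w(|H\setminus A|).
\]
This is an increasing function of $A$. Choose $\tau$ uniformly from the real
interval $[40\eta,80\eta]$, independently of the terms. Call $A$ \emph{marked} if
it contains a term and $\phi(A)\le\tau$. Let $\F$ consist of
\begin{itemize}
\item the sets $A\cup\{1\}$, where $A\in\binom X{k-1}$ is not marked;
\item the sets $X\setminus A'$, where $A'\in\binom X{k-1+t}$ is marked.
\end{itemize}
Two such sets $A\cup\{1\}$ and $X\setminus A'$ are disjoint exactly when
$A\subset A'$.

We first bound the degrees. If an unmarked $A$ lies in a marked $A'$, then
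$\phi(A)\le\tau$, and so $A$ contains no term. A term $H\not\subset A$ lies in a
$w(|H\setminus A|)$-fraction of the $D$ sets $A'\supset A$. Thus $A\cup\{1\}$ has
at most $\tau D\le160\eta a\le s$ partners in $\F$. If $A'$ is marked and contains
the term $H$, then all its subsets containing $H$ are marked. Hence
$X\setminus A'$ has at most $\eta a+b\le s$ partners in $\F$.

Next we estimate the size. Fix $A\subset A'$ of sizes $k-1$ and $k-1+t$. The
numbers of terms inside $A$, and inside $A'$ but not $A$, are independent Poisson
variables with means $1$ and $\eta$. It follows that
$\E\phi(A)=w(0)+\eta\le2\eta$. Also, for every $j$,
\[
\binom{k-1+t}{r-j}\binom kj\le(1+\eta)\binom{k-1}{r-j}\binom{k+t}j,
\]
so $\E\phi(A')\le(1+\eta)\E\phi(A)$. If $A$ is marked and $A'$ is not, then
$\phi(A)\le\tau<\phi(A')$. This has probability at most
\[
\frac{\E\phi(A')-\E\phi(A)}{40\eta}\le\frac\eta{20}.
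\]
On the other hand, with probability $\eta e^{-1-\eta}\ge\eta e^{-2}$ there is no
term in $A$ and exactly one in $A'$. Conditionally on this event, $\phi(A')$ has
mean at most $w(0)+\E\phi(A')\le5\eta$. By Markov's inequality, $A'$ is then
marked with probability at least $\frac78$. Consequently
\[
\Pr(A'\text{ is marked})-\Pr(A\text{ is marked})
\ge\Big(\frac7{8e^2}-\frac1{20}\Big)\eta>\frac\eta{15}.
\]
Both layers $\binom X{k-1}$ and $\binom X{k-1+t}$ have at least $S$ members, so
$\E|\F|\ge(1+\eta/15)S$. By \eqref{eq:eta}, some outcome satisfies
$|\F|-S\ge sS/(19200a)$. \hfill$\square$

\end{document}
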